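\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\cE}{\mathcal{E}}

\title[Shock stability for the NSK outflow problem]{A short proof of the stability of viscous-dispersive shocks for the outflow problem of the Navier--Stokes--Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Kim and Oh proved that weak viscous-dispersive shocks are time-asymptotically stable, up to a shift, for the outflow problem of the barotropic Navier--Stokes--Korteweg equations with a subsonic or transonic far field. We give a short, self-contained proof of their theorem. The shift is driven by the velocity perturbation at one point, the center of the shock. With this choice, the weighted Poincar\'e inequality of the $a$-contraction method is replaced by the Cauchy--Schwarz inequality and the fact that $\log 2<1$. Capillarity is handled by one pointwise energy identity in the original variables.
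\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes--Korteweg (NSK) equations govern a viscous compressible fluid whose energy depends on the density gradient \cite{DS85}. On the half-line $\R_+=(0,\infty)$, the barotropic equations for the density $\rho>0$ and the velocity $u$ are
\begin{equation}\label{eq:NSK}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\qquad t>0,\quad x>0,\\
&(\rho u)_t+(\rho u^2+p(\rho))_x=\mu u_{xx}+\kappa\rho\rho_{xxx}.
\end{aligned}
\end{equation}
Here $p(\rho)=\rho^\gamma$, and $\gamma>1$ and $\mu,\kappa>0$ are constants. In the outflow problem one prescribes
\begin{equation}\label{eq:BC}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)(t,\infty)=(\rho_+,u_+),\qquad u(t,0)=u_-<0,\qquad \rho_x(t,0)=0.
\end{equation}

For the impermeable wall and inflow problems, NSK shocks were shown to be stable by the anti-derivative method \cite{CLS19,Hong22}. At an outflow boundary the mass flux is unknown, and one works with the perturbation itself. The usual tool for this is the method of $a$-contraction with shifts \cite{KV17,KV21,KVW23}, of which Kwon, Meng and Vasseur \cite{KMV26} give a streamlined account for strictly parabolic systems on $\R$. It was applied to the NSK equations on $\R$ by Han, Kang, Kim and Lee \cite{HKKL25} (see also \cite{EKK26}), and to the Navier--Stokes outflow problem by Kang, Oh and Wang \cite{KOW25}. Han, Kim and Oh \cite{HKO26} then proved shock stability for \eqref{eq:NSK}--\eqref{eq:BC}. Our purpose is to give a simpler proof of their result.

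Let $\lambda_2(\rho,u)=u+\sqrt{p'(\rho)}$. The far field is assumed to be subsonic or transonic:
\begin{equation}\label{eq:far}
\rho_+>0,\qquad u_+<0,\qquad \lambda_2(\rho_+,u_+)\ge0.
\end{equation}
Given $u_-\in(u_+,0)$, put $\delta=u_--u_+$. The Rankine--Hugoniot and Lax conditions
\begin{equation}\label{eq:RH}
\begin{gathered}
j:=\rho_+(\sigma-u_+)=\rho_-(\sigma-u_-),\qquad p(\rho_-)-p(\rho_+)=j\delta,\\
\lambda_2(\rho_+,u_+)<\sigma<\lambda_2(\rho_-,u_-)
\end{gathered}
\end{equation}
determine $\rho_-$ and the speed $\sigma$, which is positive by \eqref{eq:far}. The viscous-dispersive 2-shock is the traveling wave $(\tr,\tu)(\xi)$, $\xi=x-\sigma t$, of \eqref{eq:NSK} whose derivatives vanish at $\pm\infty$ and which satisfies
\begin{equation}\label{eq:norm}
(\tr,\tu)(\pm\infty)=(\rho_\pm,u_\pm),\qquad \tr(0)=\tfrac12(\rho_-+\rho_+).
\end{equation}

\subsection{Main result}
The following is \cite[Theorem 1.1]{HKO26}.

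\begin{theorem}\label{thm:main}
Let $(\rho_+,u_+)$ satisfy \eqref{eq:far}. There are $\delta_0,\e_0>0$ such that, for every $u_-\in(u_+,0)$ with $\delta<\delta_0$, there is $\beta_0=\beta_0(\delta)>0$ with the following property. Let $\beta\ge\beta_0$, and let the initial data satisfy $u_0(0)=u_-$, $\rho_0'(0)=0$ and
\begin{equation}\label{eq:data}
\|(\rho_0,u_0)-(\rho_+,u_+)\|_{L^2(\beta,\infty)}+\|(\rho_0,u_0)-(\rho_-,u_-)\|_{L^2(0,\beta)}+\|(\rho_0',u_0')\|_{H^1(\R_+)\times L^2(\R_+)}<\e_0.
\end{equation}
Then \eqref{eq:NSK}--\eqref{eq:BC} has a unique global solution, and there is a Lipschitz function $X\in C^1([0,\infty))$ such that
\[
(\phi,\psi)(t,x):=(\rho,u)(t,x)-(\tr,\tu)(x-\sigma t-X(t)-\beta)
\]
satisfies
\begin{equation}\label{eq:class}
\begin{aligned}
&\phi\in C([0,\infty);H^2(\R_+)),&&\phi_x\in L^2(0,\infty;H^2(\R_+)),\\
&\psi\in C([0,\infty);H^1(\R_+)),&&\psi_x\in L^2(0,\infty;H^1(\R_+)),
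\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\Big(\|\phi(t)\|_{W^{1,\infty}(\R_+)}+\|\psi(t)\|_{L^\infty(\R_+)}+|\dot X(t)|\Big)=0.
\end{equation}
\end{theorem}

The constant $\e_0$ does not depend on $\delta$. The compatibility conditions $u_0(0)=u_-$ and $\rho_0'(0)=0$ are left implicit in \cite{HKO26}. They are no restriction, since \eqref{eq:BC} and \eqref{eq:class} force them.

\subsection{Main ideas of the proof}
We keep the framework of the $a$-contraction method, namely a weighted relative energy and a shifted profile. The simplification comes from three changes.

First, in \cite{HKO26,HKKL25,KOW25,KMV26} the speed $\dot X$ is a weighted average of the perturbation. The estimate is then closed by taking the profile as independent variable and applying a sharp weighted Poincar\'e inequality. We set instead
\[
\dot X=\alpha\psi_*,\qquad \alpha:=\frac{\gamma+1}{2},
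\]
where $\psi_*$ is the value of $\psi$ at the center of the shock. Up to the factor $\alpha\rho_+|\tu_x|$, the main bad term and the shift term add up to $\psi^2-2\psi_*\psi=(\psi-\psi_*)^2-\psi_*^2$. By the Cauchy--Schwarz inequality, the first square costs at most the fraction $\log2+O(\delta)$ of the viscous dissipation.

Second, we do not use the augmented $3\times3$ system of \cite{HKO26}. After division by $\rho$ the capillary force is linear, and the relative energy obeys a short pointwise identity. Our weight varies by $O(\delta)$ rather than $\sqrt\delta$, so all coefficients can be frozen at once. One quadratic form with constant coefficients then replaces the eleven bad terms and four shift terms of \cite[Section 4]{HKO26}.

Third, the pair $(\phi_x,\psi)$ solves a parabolic system whose principal part is nearly constant. One linear lemma for this system gives local existence, the top-order estimate and the convergence \eqref{eq:limit}.

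These ingredients have precedents. Shifts driven by pointwise values of the solution were used by Leger \cite{L11} and by Choi and Vasseur \cite{CV15} to compare solutions of scalar equations with an inviscid shock. Lemma~\ref{lem:CS} is the elementary inequality behind Bargmann's bound \cite{B52}. Barker, Bronski, Hur and Yang \cite{BBHY} applied that bound to scalar fronts of Burgers type, together with an averaged shift and a spectral argument. The relative energy is the one studied by Giesselmann, Lattanzio and Tzavaras \cite{GLT17}. Weights that damp the transversal field go back to Goodman \cite{G86}, and a weight with variation $O(\delta)$ is used in \cite{KMV26}. The density gradient serves as an unknown in \cite{BDD06,HKKL25,HKO26}, and local existence by maximal regularity follows the approach of \cite{K08}. The cross term in Section~\ref{sec:high} is a standard device, also used in \cite{HKO26}. No result of these papers is assumed below.

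Section~\ref{sec:prelim} treats the profile and the linear system. Section~\ref{sec:apriori} reduces Theorem~\ref{thm:main} to an a priori estimate, which is proved in Sections~\ref{sec:L2} and~\ref{sec:high}. Appendix~\ref{sec:app} deduces \eqref{eq:limit}.

\section{Preliminaries}\label{sec:prelim}

The constants $C,c>0$, and those implied by $O(\cdot)$ and $\sim$, depend only on $\gamma,\mu,\kappa,\rho_+,u_+$. Function spaces and unmarked integrals are over $\R_+$, and $\|\cdot\|$ is the $L^2$ norm. We write
\[
c_+=\sqrt{p'(\rho_+)},\qquad \nu=\frac{\mu}{\rho_+},\qquad h(\rho)=\frac{p'(\rho)}{\gamma-1}.
\]
Since $h'(\rho)=p'(\rho)/\rho$, the momentum equation can be replaced by
\begin{equation}\label{eq:vel}
u_t+uu_x+h(\rho)_x=\frac\mu\rho u_{xx}+\kappa\rho_{xxx}.
\end{equation}

\subsection{Viscous-dispersive shock profiles}
Existence and monotonicity of weak profiles are known \cite{HKKL25}. We include a direct proof, which also gives the bound \eqref{eq:width} on the width of the profile.

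\begin{lemma}\label{lem:profile}
For small $\delta$ there is a unique profile satisfying \eqref{eq:norm}. It obeys $\tr(\sigma-\tu)=j$, $\tu'<0$, $\tu(0)=\frac12(u_-+u_+)+O(\delta^2)$, and
\begin{equation}\label{eq:profile}
\begin{gathered}
|\tr-\rho_+|+|\sigma-\tu-c_+|\le C\delta,\qquad |\tu'|\le C\delta(u_--\tu)\le C\delta^2,\\
|\tr'|+|\tr'''|\le C|\tu'|,\qquad |\tr''|+|\tu''|\le C\delta|\tu'|.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq:width}
\max\Big\{\int_0^\infty(\tu-u_+)\,d\xi,\ \int_{-\infty}^0(u_--\tu)\,d\xi\Big\}\le\frac34\,\frac{\mu}{\alpha\rho_+}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:RH}, $\rho_->\rho_+$ and $\delta^2=(p(\rho_-)-p(\rho_+))(\rho_+^{-1}-\rho_-^{-1})$. Hence $\rho_--\rho_+=O(\delta)$, and the Lax inequalities give $\sigma-u_+=c_++O(\delta)$. One integration of the traveling wave equations yields $\tr=j/(\sigma-\tu)$ and
\[
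\mu\tu'+\kappa\big(\tr\tr''-\tfrac12(\tr')^2\big)=-H(\tu),\qquad H(v):=j(v-u_+)-p\Big(\frac{j}{\sigma-v}\Big)+p(\rho_+).
\]
With $k_1=\kappa\tr^3/j$ and $k_2=3\kappa\tr^4/(2j^2)$, this is the planar system
\begin{equation}\label{eq:planar}
\tu'=-g,\qquad k_1g'=H(\tu)-\mu g+k_2g^2.
\end{equation}
The function $H$ is strictly concave on $(-\infty,\sigma)$ and vanishes at $u_\pm$. On $[u_+,u_-]$ we have $H''=-2\alpha\rho_++O(\delta)$, and therefore
\[
H(v)=(\alpha\rho_++O(\delta))\,q(v),\qquad q(v):=(u_--v)(v-u_+).
\]

The eigenvalues of \eqref{eq:planar} at $(u_-,0)$ solve $k_1\ell^2+\mu\ell+H'(u_-)=0$. So this point is a saddle with unstable eigenvalue $\ell=(\alpha\rho_+/\mu+O(\delta))\delta$, and any profile lies on its unstable manifold. One branch enters the forward invariant region $\{\tu>u_-,\ g<0\}$ and is not a profile. On the other branch, $m:=g/q(\tu)$ tends to $\ell/\delta$ as $\xi\to-\infty$. As long as $u_+<\tu<u_-$,
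\[
k_1m'=\frac{H(\tu)}{q(\tu)}-\mu m+\big(k_2q(\tu)+k_1q'(\tu)\big)m^2=\alpha\rho_+-\mu m+O(\delta)(1+m^2).
\]
Thus, for a large fixed $C_*$ and small $\delta$, the function $m$ starts in the interval $|\mu m-\alpha\rho_+|<C_*\delta$ and cannot leave it. Consequently
\[
\tu'=-m\,q(\tu),\qquad m=\frac{\alpha\rho_+}{\mu}+O(\delta),\qquad m'=O(\delta).
\]
It follows that this branch exists for all $\xi$ and decreases from $u_-$ to $u_+$, so it is the unique profile up to translation.

The last display gives the bounds on $\tu'$ and $\tu''$, and differentiating \eqref{eq:planar} gives $|\tu'''|\le C|\tu'|$. The bounds on $\tr$ and the value of $\tu(0)$ follow from $\tr=j/(\sigma-\tu)$. Finally,
\[
\int_0^\infty(\tu-u_+)\,d\xi=\int_0^\infty\frac{-\tu'}{m\,(u_--\tu)}\,d\xi=\frac{\mu}{\alpha\rho_+}\big(\log2+O(\delta)\big),
\]
and the other integral in \eqref{eq:width} is computed in the same way. Since $\log 2<3/4$, this proves \eqref{eq:width}.
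\end{proof}

\begin{lemma}\label{lem:CS}
For all $s>0$ and $f\in H^1(\R_+)$,
\[
\alpha\rho_+\int|\tu'(x-s)|\,|f(x)-f(s)|^2\,dx\le\frac34\,\mu\|f'\|^2.
\]
\end{lemma}

\begin{proof}
For $x>s$ we have $|f(x)-f(s)|^2\le(x-s)\int_s^\infty|f'|^2$. Multiply by $|\tu'(x-s)|$ and integrate over $x>s$, using $\int_0^\infty\xi|\tu'|\,d\xi=\int_0^\infty(\tu-u_+)\,d\xi$ and \eqref{eq:width}. Do the same on $(0,s)$ with $\int_0^s|f'|^2$, and add the two results.
\end{proof}

\subsection{A linear parabolic system}
The matrix
\[
A=\begin{pmatrix}0&-\rho_+\\ \kappa&\nu\end{pmatrix}
\]
has positive trace and determinant, so its eigenvalues have positive real parts. Hence the matrix $S=2\int_0^\infty e^{-tA^\top}e^{-tA}\,dt$ is symmetric and positive definite, and $SA+A^\top S=2I$. Let $W_T$ be the space of $\R^2$-valued functions in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$. It embeds in $C([0,T];H^1)$.

\begin{lemma}\label{lem:linear}
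{\rm(i)} If $V\in W_T$, $V(\cdot,0)\in C^1([0,T])$ and $V_t-AV_{xx}=F$, then for a.e.\ $t$
\[
\frac{d}{dt}\int V_x\cdot SV_x\,dx+\|V_{xx}\|^2\le C\|F\|^2+C|V_t(t,0)|\,|V_x(t,0)|.
\]
{\rm(ii)} Let $T\le1$, $V_0\in H^1$ and $F\in L^2(0,T;L^2)$. There is a unique $V\in W_T$ with $V_t-AV_{xx}=F$, $V(0,\cdot)=V_0$ and $V(t,0)=V_0(0)$. It satisfies
\[
\sup_{[0,T]}\|V\|_{H^1}+\|V\|_{W_T}\le C\big(\|V_0\|_{H^1}+\|F\|_{L^2(0,T;L^2)}\big).
\]
\end{lemma}

\begin{proof}
(i) The time derivative equals $-2\int V_{xx}\cdot SV_t\,dx-2V_x\cdot SV_t|_{x=0}$. This is standard when $V(t,0)=0$, and the general case follows by subtracting $V(t,0)e^{-x}$. Now use $V_{xx}\cdot SAV_{xx}=|V_{xx}|^2$ and Young's inequality.

(ii) After subtracting $V_0(0)e^{-x}$ we may assume $V_0(0)=0$. Odd extension and the Fourier transform reduce the problem to the ODEs $\hat V_t+\omega^2A\hat V=\hat F$, for which
\[
\partial_t\langle S\hat V,\hat V\rangle+2\omega^2|\hat V|^2=2\operatorname{Re}\langle S\hat V,\hat F\rangle\le(1+\omega^2)|\hat V|^2+\frac{C|\hat F|^2}{1+\omega^2}.
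\]
Multiply by $1+\omega^2$, apply Gronwall's inequality and integrate in $\omega$. The bound on $V_t$ then follows from the equation.
\end{proof}

\section{A priori estimates and proof of Theorem \ref{thm:main}}\label{sec:apriori}

\subsection{Local existence of solutions}
Put $U=(\rho-\rho_+,u-u_+)$. By a solution on $[0,T]$ we mean one with $\rho>0$ and
\[
U\in Z_T:=C([0,T];H^2\times H^1)\cap L^2(0,T;H^3\times H^2)\cap H^1(0,T;H^1\times L^2),
\]
where $Z_T$ carries the sum of the three norms. By the equations, every solution in the class \eqref{eq:class} is of this kind.

\begin{proposition}\label{prop:local}
There is $\e_*>0$ such that for each $M>0$ there is $T_0>0$ with the following property. If $\|U_0\|_{H^2\times H^1}\le M$, $\|\rho_0-\rho_+\|_{L^\infty}\le\e_*$, $u_0(0)=u_-$ and $\rho_0'(0)=0$, then \eqref{eq:NSK}--\eqref{eq:BC} has a solution on $[0,T_0]$. Any two solutions with these data agree near $t=0$.
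\end{proposition}

\begin{proof}
Write the equations as
\begin{align*}
\rho_t+\rho_+u_x&=n_1(U):=(\rho_+-\rho)u_x-u\rho_x,\\
u_t-\nu u_{xx}-\kappa\rho_{xxx}&=n_2(U):=(\mu/\rho-\nu)u_{xx}-uu_x-h(\rho)_x.
\end{align*}
First let $n=(n_1,n_2)\in Y_T:=L^2(0,T;H^1\times L^2)$ be given, with $T\le1$. Let $V=(\theta,u-u_+)$ be the solution in Lemma~\ref{lem:linear}(ii) with $F=(n_{1x},n_2)$ and $V_0=(\rho_0',u_0-u_+)$. Set $\rho=\rho_0+\int_0^t(n_1-\rho_+u_x)\,dt'$. Then $\rho_x=\theta$, because both have the same initial value and time derivative. So the linear problem with the conditions \eqref{eq:BC} is uniquely solvable, and $\|U\|_{Z_T}\le C_1(\|U_0\|_{H^2\times H^1}+\|n\|_{Y_T})$.

Fix $R\ge2C_1M$ and let $\mathcal B=\{U\in Z_T:U(0)=U_0,\ \|U\|_{Z_T}\le R\}$. This set is closed and contains the linear solution with $n=0$. For $U,\bar U\in\mathcal B$, integration of $\rho_t$ in time gives
\[
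\|\rho-\rho_+\|_{L^\infty}\le\e_*+CR\sqrt T,\qquad \|\rho-\bar\rho\|_{L^\infty}\le C\sqrt T\,\|U-\bar U\|_{Z_T}.
\]
For small $\e_*$ and $T$, these bounds keep $\rho\ge\rho_+/2$ and control the two top-order terms $(\rho_+-\rho)u_{xx}$ in $n_{1x}$ and $(\mu/\rho-\nu)u_{xx}$ in $n_2$. Every other term of $n_1,n_{1x},n_2$ vanishes at $U=0$ and is Lipschitz from bounded subsets of $H^2\times H^1$, with $\rho\ge\rho_+/2$, into $L^2$. Hence
\[
\|n(U)\|_{Y_T}\le KR,\qquad \|n(U)-n(\bar U)\|_{Y_T}\le K\|U-\bar U\|_{Z_T},\qquad K=C\e_*+C_R\sqrt T.
\]
Choose $\e_*$, and then $T$, so that $C_1K\le\frac12$. Solving the linear problem with source $n(U)$ is then a contraction of $\mathcal B$. This gives existence. It also gives uniqueness near $t=0$, since $R$ can be arbitrarily large.
\end{proof}

\subsection{Construction of the shift and the weight}
Given a solution on $[0,T]$ and $\beta>0$, define the shift $X$ and the shock center $s$ by
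\begin{equation}\label{eq:X}
s(t)=\beta+\sigma t+X(t),\qquad \dot X(t)=\alpha\big(u(t,s(t))-\tu(0)\big),\qquad X(0)=0.
\end{equation}
Here $u$ is extended by $u_-$ to $x<0$. It is bounded and continuous, and it is Lipschitz in $x$ with constant $\|u_x(t)\|_{L^\infty}\in L^2(0,T)$. So \eqref{eq:X} has a unique solution $X\in C^1([0,T])$. At a zero of $s$ we would have $\dot s=\sigma+\alpha(u_--\tu(0))>0$. Therefore $s$ has no first zero and stays positive.

From now on, as functions of $(t,x)$, the symbols $\tr,\tu$ denote the profile evaluated at $x-s(t)$. We set
\begin{equation}\label{eq:a}
g=-\tu_x>0,\qquad a=1+\Lambda(u_--\tu),\qquad \Lambda=\frac{20\alpha}{c_+}.
\end{equation}
Then $(\phi,\psi)=(\rho-\tr,u-\tu)\in Z_T$, and $\dot X=\alpha\psi_*$ with $\psi_*(t)=\psi(t,s(t))$.

\subsection{A priori energy estimates}
The size of the perturbation and the mismatch at the boundary are measured by
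\[
N(t)=\|\phi\|_{H^2}+\|\psi\|_{H^1},\qquad b(t)=\psi(t,0)=u_--\tu(-s(t))\in(0,\delta).
\]
The dissipation is $D=D_0+D_1+D_2$, where
\[
D_0=\int g\,(\phi^2+\psi^2+\dot X^2)\,dx+\|\psi_x\|^2,\qquad D_1=\|\phi_x\|_{H^1}^2,\qquad D_2=\|\phi_{xxx}\|^2+\|\psi_{xx}\|^2.
\]
Since $s>0$, we have $\int g\,dx\ge\tu(0)-u_+\ge\delta/3$ for small $\delta$, and so
\begin{equation}\label{eq:XD}
\delta\dot X^2\le3D.
\end{equation}

\begin{proposition}\label{prop:apriori}
There are $\delta_1,\e_1\in(0,1)$ and $C_0\ge1$, independent of $\delta$, $\beta$ and $T$, such that the following is true. If $\delta\le\delta_1$ and a solution on $[0,T]$ satisfies $N\le\e_1$ there, then
\begin{equation}\label{eq:apriori}
N(t)^2+\int_0^tD\,dt'\le C_0\Big(N(0)^2+\int_0^tb\,dt'\Big),\qquad 0\le t\le T.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
Decrease $\delta_1$ and $\e_1$ so that $N\le\e_1$ implies $\|\rho-\rho_+\|_{L^\infty}\le\e_*$. By Lemma~\ref{lem:profile}, the profile is within $C\sqrt\delta$ of the corresponding step function in $L^2(\R)$, and $\|(\tr',\tu')\|_{H^1(\R)}\le C\delta^{3/2}$. Thus \eqref{eq:data} gives $N(0)\le C(\e_0+\sqrt{\delta_0})$. Fix $\delta_0\le\delta_1$ and $\e_0$ so small that
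\[
C_0\big(N(0)^2+\delta_0\big)\le\e_1^2/4.
\]
Given $\delta<\delta_0$, use \eqref{eq:width} to choose $\beta_0$ with
\begin{equation}\label{eq:beta}
\frac2\sigma\int_{-\infty}^{-\beta_0/2}(u_--\tu)\,d\xi\le\delta,\qquad \beta_0\ge\frac{12}{\delta\sigma}.
\end{equation}

Let $T_*$ be the supremum of all $T$ for which there is a solution on $[0,T]$ with
\begin{equation}\label{eq:boot}
N(t)\le\e_1,\qquad s(t)\ge\tfrac12(\beta+\sigma t)\qquad(0\le t\le T).
\end{equation}
Proposition~\ref{prop:local} and continuity give $T_*>0$. Applied at the last time of agreement, the same proposition shows that a solution satisfying \eqref{eq:boot} coincides with any other solution having the same data.

By \eqref{eq:beta}, \eqref{eq:boot} and the monotonicity of $\tu$, we have $\int_0^{T_*}b\,dt\le\delta$. Hence \eqref{eq:apriori} yields
\begin{equation}\label{eq:global}
N(t)^2+\int_0^tD\,dt'\le\e_1^2/4\le1\qquad(t<T_*).
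\end{equation}
By \eqref{eq:XD} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:drift}
|X(t)|\le\sqrt{\frac{3t}{\delta}}\le\frac{\sigma t}{4}+\frac{3}{\delta\sigma}\le\frac{\beta+\sigma t}{4}.
\end{equation}
So $N\le\e_1/2$ and $s\ge\frac34(\beta+\sigma t)$ on $[0,T_*)$, which improves \eqref{eq:boot}.

Suppose that $T_*<\infty$. Then $s$, and with it $\|U\|_{H^2\times H^1}$, is bounded on $[0,T_*)$. Proposition~\ref{prop:local} extends the solution beyond $T_*$, and \eqref{eq:boot} persists for a short time by continuity. This contradicts the definition of $T_*$. Hence $T_*=\infty$, and \eqref{eq:global} gives \eqref{eq:class}. The shift is Lipschitz because $|\dot X|\le\alpha\|\psi\|_{L^\infty}\le C\e_1$. The limit \eqref{eq:limit} is proved in Appendix~\ref{sec:app}. \qed

\begin{remark}
In the transonic case $\sigma=O(\delta)$. The pointwise bound $|\dot X|\le C\e_1$ would then keep the shock away from the boundary only if $\e_1=O(\delta)$. The bound \eqref{eq:drift} needs no such relation.
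\end{remark}

\section{\texorpdfstring{$L^2$}{L2}-energy estimates}\label{sec:L2}

In this section and the next we work under the hypotheses of Proposition~\ref{prop:apriori}, with $\eta:=\delta_1+\e_1$ small. Lemma~\ref{lem:profile} and the Sobolev inequality give
\begin{equation}\label{eq:small}
|\phi|+|\psi|+|\rho-\rho_+|+|u-u_+|+|\rho_x|+|\dot X|+|a-1|\le C\eta,\qquad \sqrt g\le C\delta.
\end{equation}
Let $p(\rho|\tr)=p(\rho)-p(\tr)-p'(\tr)\phi$, and define the relative energy by
\[
E=\frac{\rho\psi^2}{2}+\Pi+\frac{\kappa\phi_x^2}{2},\qquad \Pi=\frac{p(\rho|\tr)}{\gamma-1},\qquad \cE_0=\int aE\,dx.
\]
Then $\cE_0\sim\|\phi\|_{H^1}^2+\|\psi\|^2$. This section proves the following estimate.

\begin{lemma}\label{lem:L2}
For a.e.\ $t\in[0,T]$, we have $\dot\cE_0+cD_0\le C(\eta D+b)$.
\end{lemma}

\subsection{The relative energy identity}
Write $h=h(\rho)$ and $\tilde h=h(\tr)$. Subtracting the equations of the shifted profile from the mass equation and from \eqref{eq:vel}, we get
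\begin{equation}\label{eq:pert}
\begin{aligned}
&\phi_t+(\tu\phi+\rho\psi)_x=\dot X\tr_x,\\
&\psi_t+u\psi_x+(h-\tilde h)_x=\frac\mu\rho\psi_{xx}+\kappa\phi_{xxx}+g(\psi-\dot X)-\frac{\mu\tu_{xx}}{\rho\tr}\phi.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:identity}
The relative energy satisfies
\begin{equation}\label{eq:identity}
E_t+(\tu E+Q)_x+\mu\psi_x^2=gB+\mathcal R,
\end{equation}
where
\begin{align*}
Q&=\rho\psi(h-\tilde h)+\tfrac12\rho\psi^3-\mu\psi\psi_x-\kappa\rho\psi\phi_{xx}+\kappa\phi_x(\rho\psi)_x,\\
B&=\rho\psi^2+p(\rho|\tr)-\dot X\Big(\rho\psi+\frac{p'(\tr)}{\sigma-\tu}\,\phi\Big),\\
\mathcal R&=-\frac{\mu\tu_{xx}}{\tr}\phi\psi+\kappa\phi_x\Big(\frac32g\phi_x-\tu_{xx}\phi+\dot X\tr_{xx}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Multiply the second equation of \eqref{eq:pert} by $\rho\psi$ and use the mass equation:
\[
\Big(\frac{\rho\psi^2}2\Big)_t+\Big(\frac{\rho u\psi^2}2\Big)_x=-\rho\psi(h-\tilde h)_x+\mu\psi\psi_{xx}+\kappa\rho\psi\phi_{xxx}+g\rho\psi(\psi-\dot X)-\frac{\mu\tu_{xx}}{\tr}\phi\psi.
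\]
Next, $\partial_\rho\Pi=h-\tilde h$, $\partial_{\tr}\Pi=-h'(\tr)\phi$ and $\rho(h-\tilde h)-\Pi=p(\rho)-p(\tr)$. We also have
\[
\rho_t+\tu\rho_x=g\rho-(\rho\psi)_x,\qquad \tr_t+\tu\tr_x=g\tr-\dot X\tr_x,\qquad \tr_x=-\frac{g\tr}{\sigma-\tu}.
\]
The chain rule therefore gives
\[
\Pi_t+(\tu\Pi)_x=-(h-\tilde h)(\rho\psi)_x+g\,p(\rho|\tr)-g\dot X\frac{p'(\tr)}{\sigma-\tu}\,\phi.
\]
Finally, differentiate the first equation of \eqref{eq:pert} and multiply by $\kappa\phi_x$:
\[
\Big(\frac{\kappa\phi_x^2}2\Big)_t+\Big(\frac{\kappa\tu\phi_x^2}2\Big)_x=-\kappa\phi_x(\rho\psi)_{xx}+\kappa\phi_x\Big(\frac32g\phi_x-\tu_{xx}\phi+\dot X\tr_{xx}\Big).
\]
Add the three identities and use $\rho\psi\phi_{xxx}-\phi_x(\rho\psi)_{xx}=(\rho\psi\phi_{xx}-\phi_x(\rho\psi)_x)_x$. Since $(\phi,\psi)\in Z_T$, all these computations hold in $L^1((0,T)\times\R_+)$.
\end{proof}

\subsection{Boundary terms}
Let $V=(\phi_x,\psi)$. By \eqref{eq:BC}, $V(t,0)=(-\tr'(-s(t)),b(t))$, which is a $C^1$ function of $t$. From \eqref{eq:profile}, the trace inequality and the first equation of \eqref{eq:pert}, we obtain
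\[
|V|+|V_t|\le Cb,\qquad |\phi|+|\phi_t|+|V_x|\le C(1+\sqrt D)\qquad\text{at }x=0.
\]
Every term of $Q$ contains a factor $\psi$ or $\phi_x$. Since $b\le\delta$, it follows that
\begin{equation}\label{eq:bdry}
\Big(|Q|+|\psi\phi_t|+(|V|+|V_t|)|V_x|\Big)\Big|_{x=0}\le Cb(1+\sqrt D)\le C(\eta D+b).
\end{equation}

\subsection{Proof of Lemma \ref{lem:L2}}
By \eqref{eq:a}, $a\ge1$, $a_x=\Lambda g$ and $a_t=-(\sigma+\dot X)\Lambda g$. Multiply \eqref{eq:identity} by $a$ and integrate. The boundary contribution to the right-hand side is $a(\tu E+Q)|_{x=0}$, and $\tu E\le0$ because $\tu<u_-<0$. Hence, by \eqref{eq:bdry},
\begin{equation}\label{eq:weighted}
\dot\cE_0+\mu\|\psi_x\|^2\le\int\Big\{\Lambda g\big[Q-(\sigma-\tu+\dot X)E\big]+agB+a\mathcal R\Big\}\,dx+C(\eta D+b).
\end{equation}

\smallskip
\noindent\textbf{Freezing the coefficients.}
Let $G=|\phi_x|+|\phi_{xx}|+|\psi_x|$. The terms of the integrand that contain a derivative of $\phi$ or $\psi$ are bounded by $CgG(G+|\phi|+|\psi|+|\dot X|)$. Their integral is at most $C\delta D$, because $\sqrt g\le C\delta$. The first term of $\mathcal R$ obeys the same integral bound, because $|\tu_{xx}|\le C\delta g$.

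For the remaining terms, put $r=c_+\phi/\rho_+$. By Taylor's formula, \eqref{eq:profile} and \eqref{eq:small}, the following hold up to errors $O(\eta)(\phi^2+\psi^2+\dot X^2)$:
\begin{align*}
\rho\psi(h-\tilde h)+\tfrac12\rho\psi^3&\approx\rho_+c_+r\psi,\\
(\sigma-\tu+\dot X)\big(\tfrac12\rho\psi^2+\Pi\big)&\approx\tfrac12\rho_+c_+(\psi^2+r^2),\\
aB&\approx\rho_+\big(\psi^2+(\alpha-1)r^2-\dot X(\psi+r)\big).
\end{align*}
Since $\Lambda c_+/2=10\alpha$ and $\dot X=\alpha\psi_*$, inequality \eqref{eq:weighted} becomes
\begin{equation}\label{eq:frozen}
\dot\cE_0+\mu\|\psi_x\|^2\le\rho_+\int g\,\Phi\,dx+C(\eta D+b),
\end{equation}
where
\[
\Phi=\psi^2+(\alpha-1)r^2-\alpha\psi_*(\psi+r)-10\alpha(r-\psi)^2.
\]

\smallskip
\noindent\textbf{The quadratic form.}
In the variables $\zeta=\psi-\psi_*$ and $z=r-\psi$,
\[
\Phi=\alpha\zeta^2-\alpha\psi_*^2+2(\alpha-1)z\zeta+(\alpha-2)z\psi_*-(9\alpha+1)z^2.
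\]
Since $\alpha>1$, both $|\alpha-1|$ and $|\alpha-2|$ are at most $\alpha$. Using $2|z\zeta|\le\frac18\zeta^2+8z^2$ and $|z\psi_*|\le\frac12(z^2+\psi_*^2)$, we find
\[
\frac\Phi\alpha\le\frac98\zeta^2-\frac12(\psi_*^2+z^2)\le\frac54\zeta^2-\frac18(\zeta^2+\psi_*^2+z^2).
\]
Moreover, $\zeta^2+\psi_*^2+z^2\sim\phi^2+\psi^2+\dot X^2$. Lemma~\ref{lem:CS} with $f=\psi(t,\cdot)$ now gives
\[
\rho_+\int g\,\Phi\,dx\le\frac{15}{16}\,\mu\|\psi_x\|^2-c\int g\,(\phi^2+\psi^2+\dot X^2)\,dx.
\]
Inserting this in \eqref{eq:frozen} proves the lemma. \qed

\section{Higher order estimates}\label{sec:high}

Recall that $V=(\phi_x,\psi)$, and set
\[
\cE_1=\int\psi\phi_x\,dx,\qquad \cE_2=\int V_x\cdot SV_x\,dx\sim\|\phi_{xx}\|^2+\|\psi_x\|^2.
\]

\begin{lemma}\label{lem:high}
For a.e.\ $t\in[0,T]$,
\begin{align}
\dot\cE_1+cD_1&\le C(D_0+\eta D+b),\label{eq:E1}\\
\dot\cE_2+D_2&\le C(D_0+D_1+\eta D+b).\label{eq:E2}
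\end{align}
\end{lemma}

\begin{proof}
Rewrite \eqref{eq:pert} as
\begin{equation}\label{eq:const}
\phi_t+u_+\phi_x+\rho_+\psi_x=f_1,\qquad \psi_t+u_+\psi_x+h'(\rho_+)\phi_x-\nu\psi_{xx}-\kappa\phi_{xxx}=f_2,
\end{equation}
where
\begin{align*}
f_1&=(u_+-u)\phi_x+(\rho_+-\rho)\psi_x+(\dot X-\psi)\tr_x+g\phi,\\
f_{1x}&=(u_+-u)\phi_{xx}+(\rho_+-\rho)\psi_{xx}-2\rho_x\psi_x+2g\phi_x+(\dot X-\psi)\tr_{xx}-\tu_{xx}\phi,\\
f_2&=(u_+-u)\psi_x+(h'(\rho_+)-h'(\rho))\phi_x+\Big(\frac\mu\rho-\nu\Big)\psi_{xx}\\
&\qquad+g(\psi-\dot X)-(h'(\rho)-h'(\tr))\tr_x-\frac{\mu\tu_{xx}}{\rho\tr}\phi.
\end{align*}
By \eqref{eq:profile} and \eqref{eq:small}, each term here is either a derivative of $\phi$ or $\psi$ with a coefficient $O(\eta)$, or is bounded by $Cg(|\phi|+|\psi|+|\dot X|)$. Therefore
\begin{equation}\label{eq:f}
\|f_1\|_{H^1}+\|f_2\|\le C\eta\sqrt D.
\end{equation}

We have $\dot\cE_1=\int(\psi_t\phi_x-\psi_x\phi_t)\,dx-\psi\phi_t|_{x=0}$. When \eqref{eq:const} is inserted, the terms with $u_+$ cancel, and one integration by parts gives
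\begin{align*}
\dot\cE_1+h'(\rho_+)\|\phi_x\|^2+\kappa\|\phi_{xx}\|^2&=\rho_+\|\psi_x\|^2+\int(f_2\phi_x-f_1\psi_x-\nu\psi_x\phi_{xx})\,dx\\
&\quad-\big[\psi\phi_t+\phi_x(\nu\psi_x+\kappa\phi_{xx})\big]_{x=0}.
\end{align*}
Young's inequality, \eqref{eq:f} and \eqref{eq:bdry} yield \eqref{eq:E1}.

By \eqref{eq:const} again, $V_t-AV_{xx}=F$ with
\[
F=\big(f_{1x}-u_+\phi_{xx},\ f_2-u_+\psi_x-h'(\rho_+)\phi_x\big),\qquad \|F\|^2\le C(D_0+D_1+\eta D).
\]
Since $\|V_{xx}\|^2=D_2$, Lemma~\ref{lem:linear}(i) and \eqref{eq:bdry} yield \eqref{eq:E2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $\cE=\cE_0+\tau\cE_1+\tau^2\cE_2$ with $0<\tau<1$. By Lemmas~\ref{lem:L2} and~\ref{lem:high},
\[
\dot\cE+(c-C\tau)D_0+\tau(c-C\tau)D_1+\tau^2D_2\le C(\eta D+b).
\]
Since $|\cE_1|\le C\cE_0$, we can fix $\tau$, independently of $\eta$, so that $C\tau\le c/2$ and $\cE\sim N^2$. Then choose $\eta$ so small that $C\eta D$ is absorbed by the left-hand side. This gives $\dot\cE+cD\le Cb$, and \eqref{eq:apriori} follows by integration.
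\end{proof}

\appendix
\section{Proof of time-asymptotic behavior}\label{sec:app}

For the global solution, Section~\ref{sec:apriori} shows that $D,b\in L^1(0,\infty)$. We have $\cE_2\le CD$, and $\dot\cE_2\le C(D+b)$ by \eqref{eq:E2}. Hence
\[
c\|V_x(t)\|^2\le\cE_2(t)\le C\int_{t-1}^t(D+b)\,dt'\longrightarrow0\qquad\text{as }t\to\infty.
\]
Since $N$ is bounded, \eqref{eq:limit} follows from
\[
\|V\|_{L^\infty}^2\le2\|V\|\,\|V_x\|,\qquad \|\phi\|_{L^\infty}^3\le3\|\phi\|^2\|\phi_x\|_{L^\infty},\qquad |\dot X|\le\alpha\|\psi\|_{L^\infty}.
\]

\begin{thebibliography}{99}

\bibitem{B52} V. Bargmann, On the number of bound states in a central field of force, Proc. Nat. Acad. Sci. U.S.A. {\bf 38} (1952), 961--966.

\bibitem{BBHY} B. Barker, J. C. Bronski, V. M. Hur and Z. Yang, Asymptotic stability of sharp fronts: Analysis and rigorous computation, arXiv:2112.04700.

\bibitem{BDD06} S. Benzoni-Gavage, R. Danchin and S. Descombes, Well-posedness of one-dimensional Korteweg models, Electron. J. Differential Equations (2006).

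\bibitem{CLS19} Z. Chen, Y. Li and M. Sheng, Asymptotic stability of viscous shock profiles for the 1D compressible Navier--Stokes--Korteweg system with boundary effect, Dyn. Partial Differ. Equ. {\bf 16} (2019), 225--251.

\bibitem{CV15} K. Choi and A. F. Vasseur, Short-time stability of scalar viscous shocks in the inviscid limit by the relative entropy method, SIAM J. Math. Anal. {\bf 47} (2015), 1405--1418.

\bibitem{DS85} J. E. Dunn and J. Serrin, On the thermomechanics of interstitial working, Arch. Rational Mech. Anal. {\bf 88} (1985), 95--133.

\bibitem{EKK26} N. Eun, M.-J. Kang and J. Kim, Contraction of viscous-dispersive shocks: Zero viscosity-capillarity limits, arXiv:2602.13788.

\bibitem{GLT17} J. Giesselmann, C. Lattanzio and A. E. Tzavaras, Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics, Arch. Ration. Mech. Anal. {\bf 223} (2017), 1427--1484.

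\bibitem{G86} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, Arch. Rational Mech. Anal. {\bf 95} (1986), 325--344.

\bibitem{HKKL25} S. Han, M.-J. Kang, J. Kim and H. Lee, Long-time behavior towards viscous-dispersive shock for Navier--Stokes equations of Korteweg type, J. Differential Equations {\bf 426} (2025), 317--387.

\bibitem{HKO26} S. Han, J. Kim and H. Oh, Time-asymptotic stability of viscous shocks for the outflow problem of one-dimensional compressible fluids of Korteweg type, arXiv:2606.14247.

\bibitem{Hong22} H. Hong, Stability of stationary solutions and viscous shock wave in the inflow problem for isentropic Navier--Stokes--Korteweg system, J. Differential Equations {\bf 314} (2022), 518--573.

\bibitem{KOW25} M.-J. Kang, H. Oh and Y. Wang, Asymptotic behavior toward viscous shock for the outflow problem of barotropic Navier--Stokes equations, arXiv:2505.08171.

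\bibitem{KV17} M.-J. Kang and A. F. Vasseur, $L^2$-contraction for shock waves of scalar viscous conservation laws, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire {\bf 34} (2017), 139--156.

\bibitem{KV21} M.-J. Kang and A. F. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system, J. Eur. Math. Soc. {\bf 23} (2021), 585--638.

\bibitem{KVW23} M.-J. Kang, A. F. Vasseur and Y. Wang, Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier--Stokes equations, Adv. Math. {\bf 419} (2023), Paper No. 108963.

\bibitem{K08} M. Kotschote, Strong solutions for a compressible fluid model of Korteweg type, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire {\bf 25} (2008), 679--696.

\bibitem{KMV26} Y.-S. Kwon, J. Meng and A. Vasseur, $a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system, arXiv:2611.01258.

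\bibitem{L11} N. Leger, $L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method, Arch. Ration. Mech. Anal. {\bf 199} (2011), 761--778.

\end{thebibliography}

\end{document}
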